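\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{Monodromy of Lamb modes and exact determination\\ of shape defects in elastic plates}
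\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the echo of one Lamb mode determines a shape defect of arbitrary size and topology in a two dimensional elastic plate, without any Born approximation. The reflection coefficients $S_0\to S_0$ and $S_0\to A_0$, known on any interval of frequencies, determine every defect that is not symmetric about the mid-plane. One more coefficient determines every defect, and so do the $S_0$ and $A_0$ amplitudes generated by a single transducer. The proofs rest on a theorem about the Rayleigh--Lamb equations: for nonzero Poisson ratio, both dispersion curves are irreducible, and analytic continuation in the frequency realizes all finite even permutations of the symmetric modes and, independently, of the antisymmetric modes.
\end{abstract}

\section{Introduction}

This article deals with the identification of a shape defect in a two dimensional elastic plate from the echo of one guided wave. In a typical test, the fundamental symmetric Lamb mode $S_0$ is sent towards the defect, and the reflected amplitudes of $S_0$ and of the fundamental antisymmetric mode $A_0$ are recorded on a band of frequencies. Bonnetier, Niclas and Seppecher \cite{BNS}, extending the acoustic method of \cite{BNSV}, showed that in the Born approximation these two amplitudes give the Fourier transforms of the profiles of the two faces. They deduced a reconstruction method for small defects. The approximation has an error which is quadratic in the size of the defect, so it does not tell whether the data determine the defect, even a small one.

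The exact results that we know of need either much more data or a special geometry. The theory of sampling methods in elastic waveguides \cite{BLL} involves the whole infinite family of modes. For scalar waves, Isozaki, Kurylev and Lassas \cite{IKL} recover a waveguide from the full scattering matrix of one end at all energies. They reach the evanescent modes by continuing each entry of this matrix analytically. In free space, uniqueness from one incident elastic wave has recently been obtained for traction-free polygons \cite{HRV}. On the negative side, obstacles in acoustic waveguides can be invisible at prescribed frequencies \cite{BN}.

Our main result, Theorem \ref{th:main}, is a global uniqueness theorem for the data used in \cite{BNS}. The defect may consist of any finite number of bumps, notches and cavities, of any size. If the plate is not symmetric about its mid-plane, then the two coefficients $S_0\to S_0$ and $S_0\to A_0$ on an arbitrarily short band determine it. The data also decide whether the plate is symmetric, and a third coefficient then determines it. Theorem \ref{th:source} shows that the $S_0$ and $A_0$ amplitudes generated by one fixed transducer determine every plate.

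So few data suffice because the Lamb modes of each parity are the branches of a single analytic function of the frequency. This point of view goes back to Randles and Miklowitz \cite{RM}, who used the branch points hidden in Mindlin's terraces \cite{Mindlin} to compute transient fields. Shanin and Knyazeva \cite{SK} locate such branch points for layered acoustic guides, asymptotically and numerically, and point out the analogy with Galois theory. Connectedness theorems exist for other eigenvalue problems, such as the quartic oscillator \cite{EG}, but we know of none for the Rayleigh--Lamb equations. Theorem \ref{th:mono} proves connectedness, and shows moreover that the modes can be permuted almost at will. An equality between two measured coefficients therefore propagates to infinitely many coefficients that were never measured, and to radiation conditions that are not physical. From these we extract a wavefield common to the two plates under comparison. We conclude with a version of Schiffer's argument \cite{LP}, in the energy form used for cavities in elastostatics (see \cite{MR}).

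Section 2 computes the monodromy of Lamb modes. Section 3 solves the scattering problem for all the radiation conditions produced by this monodromy. Section 4 contains the uniqueness theorems.

\section{Lamb modes at complex frequencies}

In this section the plate is the straight strip $\Omega=\R\times(-1,1)$, with coordinates $(x,z)$ and free faces. Units are chosen so that the half-thickness, the density and the shear modulus equal $1$. With $\zeta=\omega^2$, the displacement satisfies
\[
\nabla\cdot\sigma(u)+\zeta u=0,\qquad \sigma(u)=\lambda(\nabla\cdot u)I+\nabla u+\nabla u^T .
\]
Throughout the paper we assume that $\lambda>-1$ and $\lambda\neq0$. Equivalently,
\[
\gamma:=\frac1{\lambda+2}\in(0,1),\qquad \delta:=1-2\gamma\neq0 .
\]

\subsection{Dispersion curves and critical frequencies}

For a wavenumber $k$ we set $K=k^2$, $P=p^2=\gamma\zeta-K$ and $Q=q^2=\zeta-K$. Write $\sinc y=\sin y/y$. The Rayleigh--Lamb functions \cite{Achenbach} are defined by
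\begin{equation}\label{eq:RL}
\begin{aligned}
\zeta\Delta_S(\zeta,K)&=(Q-K)^2\cos p\,\sinc q+4KP\sinc p\,\cos q,\\
\zeta\Delta_A(\zeta,K)&=(Q-K)^2\sinc p\,\cos q+4KQ\sinc q\,\cos p .
\end{aligned}
\end{equation}
The right-hand sides vanish at $\zeta=0$, so $\Delta_S$ and $\Delta_A$ are entire on $\C^2$. Up to nonzero constants, they are the determinants of the maps that send the Cauchy data at $z=0$ of a symmetric, respectively antisymmetric, solution $e^{ikx}U(z)$ to its traction at $z=1$. Their zeros $K$ are called the symmetric and antisymmetric \emph{roots} above $\zeta$. For real $k$ the problem in $z$ is self-adjoint and nonnegative, with eigenvalue $\zeta$. Hence no root lies in $[0,\infty)$ when $\zeta$ belongs to
\[
\Pi:=\C\setminus[0,\infty).
\]

We need a second form of \eqref{eq:RL}. Let $a=q+p$ and $b=q-p$, so that $ab=(1-\gamma)\zeta$, and let
\[
N_\pm=(Q-K)^2\pm4Kpq,\qquad c(p,q)=p^3-(3-4\gamma)p^2q-pq^2-\delta^2q^3 .
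\]
Since $(1-\gamma)K=\gamma Q-P$ and $(1-\gamma)(Q-K)=P+\delta Q$, we have
\[
(1-\gamma)^2N_+=-b\,c(p,q),\qquad N_-(p,q)=N_+(-p,q)=N_+(p,-q).
\]
The addition formulas then give
\begin{equation}\label{eq:ab}
\begin{aligned}
-2(1-\gamma)\,q\,\Delta_S&=c(p,q)\sinc a+c(-p,q)\sinc b,\\
-2(1-\gamma)\,p\,\Delta_A&=c(p,q)\sinc a-c(-p,q)\sinc b .
\end{aligned}
\end{equation}
Note that $c(\pm q,q)=-4(1-\gamma)^2q^3$.

\begin{defi}
A point $\zeta\in\C$ is \emph{critical} if $\Delta_S(\zeta,\cdot)$ or $\Delta_A(\zeta,\cdot)$ has a multiple zero or vanishes at $K=0$. The set of critical points is denoted by $\cC$.
\end{defi}

\begin{prop}\label{pr:roots}
(i) Let $Z$ be a bounded set, or a ray $e^{i\theta}\R_+$ with $0<\theta<\pi$. There is $M>0$ such that every root above $\zeta\in Z$ with $|K|\ge M(1+|\zeta|)$ is simple and satisfies $|\dd K/\dd\zeta|\le M$. If $Z$ is bounded, then $K/|K|\to-1$ uniformly as $|K|\to\infty$.

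(ii) The set $\cC$ is locally finite. Every root continues analytically along every path in $\C\setminus\cC$, and a closed path moves only finitely many roots.

(iii) For small $\zeta>0$ there is exactly one positive root of each parity. The symmetric one is holomorphic near $0$, with $K\sim\zeta/(4(1-\gamma))$.
\end{prop}

The two roots in (iii) correspond to the modes $S_0$ and $A_0$.

\begin{proof}
(i) Choose the signs so that $p/q$ is close to $1$. If $M$ is large, then $a$ is large and $t=b/a$ is small. By \eqref{eq:ab} the equation reads
\[
\sinc a=\mp\nu(t)\sinc b,
\]
where $\nu$ is rational and $\nu(0)=1$. It implies $|\im a|\le|b|+\log|a|+C$, so $\arg a$ is close to $0$ modulo $\pi$. Therefore $b=(1-\gamma)\zeta/a$ is small if $Z$ is bounded, and has its argument close to $\theta$ modulo $\pi$ if $Z$ is a ray. In both cases $|\sinc b|$ is bounded below and $\cot b-1/b$ is bounded. Thus $|\sin a|\ge|a|/C$, and $\cot a$ is close to $\pm i$. The logarithmic differential of the equation is
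\[
(\cot a-1/a)\,\dd a=(\cot b-1/b)\,\dd b+(\nu'/\nu)(t)\,\dd t,
\]
with $\dd b=(1-\gamma)\dd\zeta/a-t\,\dd a$ and $\dd t=(1-\gamma)\dd\zeta/a^2-2t\,\dd a/a$. The total coefficient of $\dd a$ has modulus close to $1$. So the root is simple and $\dd a/\dd\zeta=O(1/a)$. Both assertions now follow from $K=-(a^2+b^2)/4+(1+\gamma)\zeta/2$.

(ii) and (iii). Let $Z$ be a disc centered at $0$. By (i), a root that is large enough at one point of $Z$ extends to a holomorphic function on $Z$ whose values are simple roots. The graphs of these functions are connected components of the zero set above $Z$. The rest of the zero set is bounded, so it is described by a monic polynomial in $K$ with coefficients holomorphic in $Z$. At $\zeta=0$, \eqref{eq:ab} gives
\[
\Delta_{S,A}(0,K)=-2(1-\gamma)K\Big(\frac{\sinh2k}{2k}\pm1\Big).
\]
The nonzero roots are not positive. They are simple, since a multiple root would satisfy $\cosh2k=\sinh(2k)/2k=\mp1$. Moreover
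\begin{equation}\label{eq:K0}
\Delta_S(\zeta,0)=\zeta\cos\sqrt{\gamma\zeta}\,\sinc\sqrt\zeta,\qquad
\Delta_A(\zeta,0)=\zeta\sinc\sqrt{\gamma\zeta}\,\cos\sqrt\zeta .
\end{equation}
Near the origin the two curves are therefore $\zeta=4(1-\gamma)K+O(K^2)$ and $\zeta=\frac43(1-\gamma)K^2+O(K^3)$. This proves (iii). It also shows that all roots are simple for small $\zeta\ne0$, so the discriminant of the polynomial is not identically zero. Together with \eqref{eq:K0}, this proves (ii).
\end{proof}

\subsection{Roots at high complex frequency}

We fix a parity, and set $\tau=\tan$ in the symmetric case and $\tau=-\cot$ in the antisymmetric case. Define two meromorphic functions by $g(y^2)=y\,\tau(y)$ and $h(y^2)=y/\tau(y)$. Their poles are simple and positive; we denote them by $P_1<P_2<\cdots$ for $g$ and $Q_1<Q_2<\cdots$ for $h$. On the real axis, $g'>0$ and $h'<0$. After division, the dispersion relation takes either of the forms
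\begin{align}
g(Q)&=-w_1(P/Q)\,g(P),& w_1(y)&=\frac{4(1-\gamma)(\gamma-y)}{(\delta+y)^2},\label{eq:g}\\
h(P)&=w_2(Q/P)\,h(Q),& w_2(y)&=\frac{4(1-\gamma)(1-\gamma y)}{(1+\delta y)^2}.\label{eq:h}
\end{align}
Both $w_1(0)$ and $w_2(0)$ are finite and positive. With $e_y=e^{2iy}$ in the symmetric case and $e_y=-e^{2iy}$ in the antisymmetric case, it also reads
\begin{equation}\label{eq:exp}
N_+(1-e_pe_q)+N_-(e_p-e_q)=0 .
\end{equation}
These forms exhibit three types of roots.

\emph{Pressure roots.} Fix a small disc around $P_n$. Suppose that $|\zeta|$ is large, and that $|g(Q)|$ is large for all $P$ in the disc, where $Q=P+(1-\gamma)\zeta$. By Rouch\'e's theorem applied to $1/g(P)=-w_1/g(Q)$, exactly one root has $P$ in the disc. We call it $\fp_n$. It is holomorphic in $\zeta$ wherever these conditions hold. Since $|\tau(y)|^{\pm1}\ge\tanh|\im y|$, they hold in a half-plane $\im\zeta\ge M_n$, and also for large $\zeta$ with $\re\zeta\le0$.

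\emph{Shear roots.} In the same way, \eqref{eq:h} has exactly one root $\fs_n$ with $Q$ near $Q_n$ when $|\zeta|$ and $|h(P)|$ are large. This is the case in a half-plane $\im\zeta\ge M_n$.

\emph{The Rayleigh root.} By Descartes' rule, the cubic $c(s,1)$ has exactly one positive zero $s_R$, which is simple. The cubic is negative at $s=1$, and at $s=3-4\gamma$ if this number is positive. Hence $s_R>\max(1,3-4\gamma)$. The other two zeros have a negative sum and a positive product, so their real parts are negative. Let
\[
\kappa=\frac{s_R^2-\gamma}{s_R^2-1}>1,
\]
and fix $\theta<\pi$. For $K/\zeta$ near $\kappa$ and $0\le\arg\zeta\le\theta$, choose $p$ and $q$ in the upper half-plane. Then $e_p$ and $e_q$ are exponentially small in $|\zeta|^{1/2}$, and $N_+/\zeta^2$ is a function of $K/\zeta$ with a simple zero at $\kappa$. So for large $\zeta$ in this sector, \eqref{eq:exp} has exactly one root $\fr$ with $K/\zeta$ near $\kappa$.

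We now choose $\theta<\pi$ so close to $\pi$ that
\begin{equation}\label{eq:theta}
\im p\ge0,\quad\im q\ge0,\quad q^2-p^2\in e^{i\theta}(0,\infty),\quad c(p,q)=0\quad\Longrightarrow\quad p=s_Rq .
\end{equation}
To see that this is possible, note that a counterexample has $p=sq$, where $s$ is a zero of the cubic with $\re s<0$. If $s$ is real, then $p$ and $q$ are real, which is excluded. If $s$ is not real and counterexamples exist for a sequence $\theta\to\pi$, we normalize $|q|=1$ and obtain a limit with $\im p^2=\im q^2$. If this number is nonzero, $p$ and $q$ lie in the same open quadrant and $\re s>0$. If it is zero, $s^2$ is real. Both are impossible. Since $\cC$ is countable, we can also require that the ray $e^{i\theta}(0,\infty)$ avoids $\cC$. Each root is then a single-valued function on this ray.

\begin{prop}\label{pr:types}
Far enough along the ray, each root coincides with one of the roots $\fp_n$, $\fs_n$ or $\fr$.
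\end{prop}

\begin{proof}
Proposition \ref{pr:roots}(i) gives $K=O(|\zeta|)$. So the set of limit points of $K/\zeta$ at infinity is compact and connected. Take $\im p,\im q\ge0$, and let $(p_*,q_*)$ be a limit point of $(p,q)/|\zeta|^{1/2}$. Since $q_*^2-p_*^2=(1-\gamma)e^{i\theta}$, at most one of $p_*,q_*$ is real. If neither is real, \eqref{eq:exp} gives $N_+(p_*,q_*)=0$, and the corresponding limit of $K/\zeta$ is $\kappa$ by \eqref{eq:theta}. If $q_*$ is real, the limit belongs to $1-e^{-i\theta}\R_+$. If $p_*$ is real, it belongs to $\gamma-e^{-i\theta}\R_+$. These three closed sets are disjoint, so only one case occurs. In the first case the root is $\fr$.

In the second case, $\im p\ge|\zeta|^{1/2}/C$. Applying \eqref{eq:theta} to $(p_*,\pm q_*)$ shows that $N_\pm(p_*,q_*)\neq0$ at every limit point. Write $N_+/N_-=r(q/p)$ with $r$ rational. Then $r$, $1/r$ and $r'$ remain bounded along the root, and \eqref{eq:exp} becomes $e_q=(r+e_p)/(1+re_p)$. We differentiate, using that $e_p$ is exponentially small and that
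\[
\dd\Big(\frac qp\Big)=\Big(\frac1p-\frac{q^2}{p^3}\Big)\dd q+\frac{(1-\gamma)q}{2p^3}\,\dd\zeta .
\]
We obtain $|\dd q/\dd\zeta|\le C(1+|q|)|\zeta|^{-3/2}$ where $q\ne0$, and hence
\[
|\dd Q/\dd\zeta|\le C(1+|Q|)\,|\zeta|^{-3/2}.
\]
So $Q$ has a finite limit. By \eqref{eq:h}, $h(Q)\to\infty$, so this limit is some $Q_n$ and the root is $\fs_n$. In the third case, the same computation with $p$ and $q$ exchanged shows that $P$ has a finite limit. By \eqref{eq:g} it is some $P_n$.
\end{proof}

\subsection{Monodromy of the roots}

Let $\mathsf S$ and $\mathsf A$ be the sets of symmetric and antisymmetric roots at a base point on the ray. Continuation along the loops of $\Pi\setminus\cC$ defines a group $\cH$ of permutations of $\mathsf S\sqcup\mathsf A$, each of finite support. For a set $E$, we denote by $\Alt(E)$ the group of even permutations of finite support.

\begin{theorem}\label{th:mono}
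The group $\cH$ contains $\Alt(\mathsf S)\times\Alt(\mathsf A)$. In particular, the curves $\{\Delta_S=0\}$ and $\{\Delta_A=0\}$ are irreducible.
\end{theorem}

\begin{proof}
In Steps 1 to 4 we fix a parity, to which $\fp_n$, $\fs_n$ and $\fr$ refer.

\emph{Step 1. Given $N$ and a finite set $F\subset\mathsf S\sqcup\mathsf A$ containing none of the $\fp_n$, some element of $\cH$ fixes $F$ pointwise and sends $\fp_n$ to $\fp_{n+1}$ for all $n\le N$.} We call such an element a \emph{shift}.

Let $q_j\to+\infty$ be the positive zeros of $\tau$, so that $\tau(q)=\tan(q-q_j)$. Set $(1-\gamma)\zeta=q_j^2+\xi$. For bounded $\xi$ and $P$ we have $Q=q_j^2+\xi+P$, so $g(Q)\to(\xi+P)/2$ as $j\to\infty$. After clearing the poles of $g(P)$, equation \eqref{eq:g} converges locally uniformly to
\begin{equation}\label{eq:model}
Y(P)=-\xi,\qquad Y(P):=P+2w_1(0)g(P).
\end{equation}
On each interval $(P_n,P_{n+1})$ we have $Y'>0$, and $Y$ runs from $-\infty$ to $+\infty$. If $\rho$ is large and $|\xi|=\rho$, then \eqref{eq:model} has exactly one solution near each of $P_1,\dots,P_{N+1}$.

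Let $\xi$ go from $i\rho$ to $\rho$ along a quarter circle, then to $-\rho$ along the real axis, and back to $i\rho$ along a quarter circle. The solution that starts near $P_n$ stays simple, crosses $(P_n,P_{n+1})$ and ends near $P_{n+1}$. This remains true after a small upward translation of the loop. By Hurwitz's theorem it is also true for the exact equation when $j$ is large.

We join the starting point of this loop to the ray by an arc $|\zeta|=\text{const}$, on which $\im\zeta\ge\rho$. If $\rho$ was chosen large enough, the roots $\fp_1,\dots,\fp_{N+1}$ and those of $F$ keep their labels along the arc. It remains to follow $F$ around the loop. By Proposition \ref{pr:types}, it consists of shear roots, Rayleigh roots, and pressure roots of the other parity. For large $j$, all of these are holomorphic in a neighborhood of the loop and its interior. Indeed, for a shear root $P$ is close to $-q_j^2$, so $|h(P)|$ is large. For a Rayleigh root, $\zeta$ is large and $0\le\arg\zeta\le\theta$. For a pressure root of the other parity, $g(Q)$ is replaced by $-q\cot(q-q_j)$, which is large. So $F$ is fixed pointwise. A small perturbation of the path makes it avoid $\cC$.

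\emph{Step 2. Every $\fs_n$ is in the orbit of the pressure roots.} By Step 1, the pressure roots lie in one orbit. Let $p_j=\sqrt{P_j}$, so that $1/\tau(p)=\tan(p_j-p)$. Equation \eqref{eq:h} is satisfied if
\begin{equation}\label{eq:fix}
p=p_j-\arctan\big(w_2(Q/p^2)\,h(Q)/p\big).
\end{equation}
We solve \eqref{eq:fix} for $p$ while $Q$ goes from $Q_n-i\eta$ to $-1$, avoiding the poles of $h$, and then from $-1$ to $-\infty$. Here $\eta>0$ is small, and $j$ is then taken large.

On the first part, the contraction principle gives a solution close to $p_j$, holomorphic in $Q$, with
\[
(1-\gamma)\zeta=Q-p^2=-p_j^2+Q+2w_2(0)h(Q)+o(1)\qquad(j\to\infty).
\]
In particular $\zeta\in\Pi$. The residue of $h$ at $Q_n$ is positive, so $\im\zeta\ge M_n$ at the starting point if $\eta$ is small. The path therefore starts at $\fs_n$.

On the second part, $Q=-t^2$ with $t\ge1$, and $h(Q)=\vartheta t$, where $\vartheta\in[\frac12,2]$ is $\coth t$ or $\tanh t$. Equation \eqref{eq:fix} becomes
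\[
p=p_j-\arctan\big(\vartheta F_0(t/p)\big),\qquad F_0(y)=\frac{4(1-\gamma)\,y\,(1+\gamma y^2)}{(1-\delta y^2)^2}\in[0,+\infty].
\]
The function $\arctan(\vartheta F_0(y))$ takes values in $[0,\pi/2]$. It is real analytic for $y\in[0,\infty]$, including at the possible pole of $F_0$, and it vanishes at $y=\infty$. So its image under $y\partial_y$ is bounded, and the right-hand side has $p$-derivative $O(1/p)$, uniformly in $t$. For large $j$ there is thus a unique solution $p\in[p_j-\pi/2,p_j]$. It is analytic in $t$ and continues the previous one. Along it $\zeta<0$, and as $t\to\infty$ we have $p\to p_j$ and $\zeta\to-\infty$. The path therefore reaches $\fp_j$.

We have joined $\fs_n$ to $\fp_j$ above $\Pi$, on a piece of the curve parametrized holomorphically by $Q$, on which $\zeta$ is not constant. A small perturbation of the path of $Q$ avoids the critical values of $\zeta$.

\emph{Step 3. The root $\fr$ is in the same orbit.} Suppose not. By Proposition \ref{pr:types}, it is then the only root of its parity fixed by $\cH$. It defines a single-valued root $K(\zeta)$ on $\Pi\setminus\cC$, which is locally bounded and hence holomorphic on $\Pi$. The function $\overline{K(\bar\zeta)}$ is also a single-valued root, so $K$ is real for $\zeta<0$.

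Since $K$ avoids $[0,\infty)$, the function $\omega\mapsto k=\sqrt{K(\omega^2)}$ maps the upper half-plane to itself. By the Herglotz representation, $k/\omega$ has a nontangential limit at infinity. So the limit $K/\zeta\to\kappa$, valid on the ray, also holds as $\zeta\to-\infty$. There $P$ and $Q$ are positive and tend to infinity. Taking $p,q>0$, we have $p/q\to s_R$. Since $c(-s_R,1)=-2s_R(s_R^2-1)\neq0$, equation \eqref{eq:ab} gives
\[
\sin b=\mp\frac ba\,\frac{c(p,q)}{c(-p,q)}\,\sin a\longrightarrow0 .
\]
This is absurd, because $b=q-p$ is real, continuous and tends to $-\infty$.

\emph{Step 4. The action on the roots of the given parity is primitive.} It is transitive by Steps 1 to 3. Consider an invariant partition with more than one class, and let $B$ be the class of $\fp_1$. Some element of $\cH$ moves every point of $B$, so $B$ is finite. Take a shift with $N$ large and with $F$ the set of non-pressure roots in $B$. This shift does not preserve $B$, since it moves the pressure root of largest index out of $B$. Hence $F$ is empty. If $B$ contained $\fp_{1+d}$ with $d\ge1$, the $d$-th power of the shift would preserve $B$, which is impossible for the same reason. So $B=\{\fp_1\}$.

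\emph{Step 5. Conclusion.} The Jordan--Wielandt theorem \cite[Theorem 3.3D]{DM} states that a primitive permutation group of an infinite set $E$ contains $\Alt(E)$ as soon as it contains a nontrivial element of finite support. So the restrictions of $\cH$ to $\mathsf S$ and to $\mathsf A$ contain the alternating groups.

Choose an element of $\cH$ that acts on $\mathsf S$ as the cycle $(\fp_1\,\fp_2\,\fp_3)$. Choose a symmetric shift with $N=3$ that fixes the support of this element in $\mathsf A$. Their commutator is trivial on $\mathsf A$, and is even and nontrivial on $\mathsf S$. Thus $\cH\cap(\Alt(\mathsf S)\times\{1\})$ is a nontrivial normal subgroup of the simple group $\Alt(\mathsf S)\times\{1\}$, and so equals it. The same argument applies to $\mathsf A$.
\end{proof}

\begin{rem}
The assumption $\lambda\ne0$ is necessary in Theorem \ref{th:mono}. If $\lambda=0$, then $\Delta_S$ is divisible by $P$, and the mode $S_0$ forms a component by itself. The theorem also has no analogue in a homogeneous acoustic guide, whose dispersion set is a union of parallel lines.
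\end{rem}

We now let the paths cross the positive axis, which changes the direction of some modes.

\begin{defi}
Let $\zeta\notin\cC$. A \emph{mode} $m$ is a parity together with a number $k_m$ such that $k_m^2$ is a root of that parity. We denote by $-m$ the mode with the same parity and the opposite wavenumber. A \emph{radiation condition} is a set $\Sigma$ of modes that contains exactly one of $m$ and $-m$ for every $m$, and contains all but finitely many of the modes with $\im k_m>0$. For a finite set $E\subset\Sigma$, the condition $\Sigma^E$ is obtained by reversing the modes of $E$. We write $\Sigma^m$ for $\Sigma^{\{m\}}$.
\end{defi}

For $\zeta\in\Pi\setminus\cC$, the physical condition is $\Sigma_0=\{m:\im k_m>0\}$. For noncritical $\zeta>0$, $\Sigma_0$ is defined as the limit from $\im\zeta>0$. It consists of the right-going modes of \cite{BNS}. By Proposition \ref{pr:roots}, continuation along a path maps radiation conditions to radiation conditions. So the pairs $(\zeta,\Sigma)$ form a covering $X$ of $\C\setminus\cC$, with countable fibers.

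\begin{coro}\label{co:conn}
The surface $X$ is connected. Moreover, given two of its points, and at each of them a finite list of distinct modes of $\Sigma$ with matching parities, some path in $X$ carries the first list to the second.
\end{coro}

\begin{proof}
By Theorem \ref{th:mono}, it suffices to show that the orbit $\mathcal O$ of $\Sigma_0$ under the loops of $\C\setminus\cC$ contains every radiation condition. Say that $(i,j)$ is \emph{allowed} if $\Sigma_0^E\in\mathcal O$ for some $E$ made of $i$ symmetric and $j$ antisymmetric modes. By Theorem \ref{th:mono}, this then holds for every such $E$. By continuation, it also holds with $\Sigma_0$ replaced by any element of $\mathcal O$.

When $\zeta$ crosses the positive axis downwards at a noncritical point, the modes whose wavenumber leaves the upper half-plane are exactly those with $K>0$. So the pair formed by the numbers of positive roots of the two parities is allowed. By Proposition \ref{pr:roots}(iii), $(1,1)$ is allowed. Using it twice, $(2,0)$ and $(0,2)$ are allowed.

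Now take $\zeta$ slightly larger than $\pi^2/4$. By \eqref{eq:K0}, $\Delta_S(\zeta,0)>0>\Delta_A(\zeta,0)$. By \eqref{eq:ab}, both functions are negative as $K\to+\infty$. So a pair $(i,j)$ with $i$ odd and $j$ even is allowed. It follows that $(1,0)$ is allowed, and then $(0,1)$. Single reversals generate all radiation conditions.
\end{proof}

\section{Forward scattering problem in a perturbed plate}

In this section we define the scattering coefficients of a defect as meromorphic functions on $X$. The methods are standard, but we need them for every radiation condition.

\begin{defi}
A \emph{plate} is a connected Lipschitz open set $D\subset\R^2$ which coincides with $\Omega$ outside a bounded set, and whose boundary is of class $C^2$ except at finitely many points.
\end{defi}

We fix $L$ such that the plates under consideration coincide with $\Omega$ in the \emph{left end} $\{x<-L\}$ and in the \emph{right end} $\{x>L\}$. For $V\subset D$, let
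\[
B^V(u,\varphi)=\int_V\sigma(u):\nabla\varphi-\zeta\,u\cdot\varphi .
\]
A \emph{source} is an element $f$ of the dual of $H^1(D)$ with bounded support; this covers volume and surface forces. A \emph{solution} with source $f$ is a field $u$ such that $e^{-N|x|}u\in H^1(D)$ for some $N$, and $B^D(u,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in H^1(D)$ with bounded support. The source is zero unless otherwise stated. Solutions are real analytic in $D\setminus\supp f$.

\subsection{Modal amplitudes}

Let $\zeta\notin\cC$. Each $k_m$ is a simple zero of the determinant of its parity, hence an algebraically simple eigenvalue of the problem in $z$. We denote the corresponding Lamb wave by $\Phi_m=e^{ik_mx}U_m(z)$, normalized to be locally holomorphic in $\zeta$. None of our statements depends on this normalization. For fields that solve the homogeneous problem in an end, the quantity
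\[
[u,v]=\int_{-1}^1\big(\sigma(u)e_x\cdot v-\sigma(v)e_x\cdot u\big)\,\dd z
\]
does not depend on $x$. The bi-orthogonality relation \cite{Fraser} states that $[\Phi_m,\Phi_n]=0$ unless $n=-m$. By simplicity, $J_m:=[\Phi_m,\Phi_{-m}]\ne0$.

The \emph{left amplitudes} $\alpha_m(u)$ and the \emph{right amplitudes} $\beta_m(u)$ of a solution are the values of $[u,\Phi_{-m}]/J_m$ for $x\ll0$ and for $x\gg0$. We use the classical asymptotics of solutions in a cylinder \cite[Chapters 3 and 5]{NP}: for every $\eta>0$,
\begin{equation}\label{eq:asym}
u=\sum_{\im k_m\ge-\eta}\alpha_m(u)\,\Phi_m+O(e^{-\eta|x|})\qquad(x\to-\infty),
\end{equation}
with finitely many nonzero terms and the same estimate for the derivatives. The analogous expansion holds on the right. For solutions $u,v$ with sources $f_u,f_v$, Green's formula therefore reads
\begin{equation}\label{eq:green}
\langle f_u,v\rangle-\langle f_v,u\rangle=\sum_mJ_m\big(\alpha_m(u)\alpha_{-m}(v)-\beta_m(u)\beta_{-m}(v)\big),
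\end{equation}
and the sum is finite. We never need the convergence of modal series, only the following fact.

\begin{prop}\label{pr:zero}
Let $u$ solve the homogeneous problem in a half-strip with free faces, with at most exponential growth. If all its amplitudes vanish, then $u=0$.
\end{prop}

\begin{proof}
Cut $u$ off near the origin of the half-strip. We obtain a field $v$ on $\Omega$, generated by smooth compactly supported volume and surface forces. By \eqref{eq:asym}, it decays faster than any exponential, so its Fourier transform $\hat v(k,z)$ in $x$ is entire in $k$.

The fundamental solutions of the differential system in $z$ are of exponential type in $k$. Variation of constants and Cramer's rule show that $\Delta_S(\zeta,k^2)\Delta_A(\zeta,k^2)\,\hat v(k,z)$ is of exponential type. By Lindel\"of's theorem \cite[Chapter III]{Koosis}, an entire quotient of two functions of exponential type is of exponential type. By the Paley--Wiener theorem, $v(\cdot,z)$ has compact support for each $z$. Since $u$ is analytic, it vanishes.
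\end{proof}

\subsection{Outgoing solutions and scattering coefficients}

\begin{defi}
A solution $u$ is \emph{$\Sigma$-outgoing} if $\alpha_m(u)=\beta_{-m}(u)=0$ for all $m\in\Sigma$.
\end{defi}

If $\zeta\in\Pi\setminus\cC$, then by \eqref{eq:asym} the $\Sigma_0$-outgoing solutions are those in $H^1(D)$. They exist and are unique, because the elasticity operator is self-adjoint and nonnegative.

\begin{prop}\label{pr:wp}
Fix $L'>L+2$. For $(\zeta,\Sigma)$ outside a discrete subset of $X$, every source supported in $\{|x|\le L'\}$ generates a unique $\Sigma$-outgoing solution. This solution is meromorphic on $X$, with values in $H^1_{\rm loc}(\overline D)$.
\end{prop}

\begin{proof}
In the straight strip, let $\hat G(\zeta,k)$ be the solution operator of the problem in $z$. For each parity we set
\[
G_\Omega^\Sigma f=\frac1{2\pi}\int e^{ikx}\,\hat G(\zeta,k)\hat f(k)\,\dd k,
\]
on a contour that leaves the wavenumbers of $\Sigma$ above it and the others below it. For large $|k|$ the contour is the real axis, where the problem in $z$ is coercive by Korn's inequality. The result is holomorphic on $X$, and is $\Sigma$-outgoing by the residue theorem.

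We pass to $D$ by the usual gluing \cite[Section 4.2]{DZ}. Take $\chi_1,\chi_2,\chi_3\in C_c^\infty(-L',L')$ with $\chi_1=1$ near $[-L,L]$ and $\chi_{j+1}=1$ near $\supp\chi_j$. Let $G_0$ be the $H^1$ solution operator in $D$ at a noncritical point $\zeta_0<0$. The field
\[
\chi_3G_0\chi_2f+(1-\chi_1)G_\Omega^\Sigma(1-\chi_2)f
\]
is $\Sigma$-outgoing. Writing $\mathcal Au=B^D(u,\cdot)$, its source is $f+\mathcal Kf$, where
\[
\mathcal K=(\zeta_0-\zeta)\chi_3G_0\chi_2+(\mathcal A\chi_3-\chi_3\mathcal A)G_0\chi_2-(\mathcal A\chi_1-\chi_1\mathcal A)G_\Omega^\Sigma(1-\chi_2).
\]
On the sources supported in $\{|x|\le L'\}$, the operator $\mathcal K$ is holomorphic on $X$, and compact by Rellich's theorem. At $(\zeta_0,\Sigma_0)$ its norm, for the dual of the energy norm, is $O(|\zeta_0|^{-1/2})$. We take $|\zeta_0|$ large. Since $X$ is connected, the analytic Fredholm theorem shows that $(I+\mathcal K)^{-1}$ is meromorphic on $X$.

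At a point where it exists, let $v$ be an outgoing solution with zero source. By \eqref{eq:green}, $\langle f,v\rangle=0$ for all sources $f$ supported in $\{|x|\le L'\}$. So $v$ vanishes there, and everywhere by analyticity.
\end{proof}

For $m\in\Sigma$, let $u_m^\Sigma$ be the total field for the wave $\Phi_m$ sent from the left. It is the solution with
\[
\alpha_n(u_m^\Sigma)=\delta_{nm},\qquad\beta_{-n}(u_m^\Sigma)=0\qquad(n\in\Sigma),
\]
and is obtained by adding an outgoing solution to a cut-off of $\Phi_m$. The reflection and transmission coefficients are
\[
R_{nm}^\Sigma=\alpha_{-n}(u_m^\Sigma),\qquad T_m^\Sigma=\beta_m(u_m^\Sigma)\qquad(m,n\in\Sigma).
\]
We omit $\Sigma$ when it is $\Sigma_0$. Formula \eqref{eq:green} gives the reciprocity relation
\begin{equation}\label{eq:recip}
J_mR_{mn}^\Sigma=J_nR_{nm}^\Sigma .
\end{equation}
By Proposition \ref{pr:wp}, the coefficients continue meromorphically along every path in $X$, their indices being carried along the path. An identity between coefficients that holds on an interval of frequencies therefore persists along all the paths given by Corollary \ref{co:conn}. We refer to this as \emph{continuation}.

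\begin{prop}\label{pr:T}
For all $\zeta$ outside a countable set, $T_m^\Sigma\ne0$ for every $\Sigma$ and every symmetric $m\in\Sigma$.
\end{prop}

\begin{proof}
By continuation, it suffices to prove that $T_m=1+O(\eps)$ when $\zeta=-\eps^2$ is small and $m\in\Sigma_0$ is the mode $S_0$. Its wavenumber $k$ has size comparable to $\eps$. At $k=0$, the symmetric problem in $z$ has the simple eigenvalue $0$, with eigenfunction $e_x$. So we can normalize $\Phi_{\pm m}=e_x+O(\eps)$ in $C^1$ on bounded sets. Integrating the first equation of motion over the section $x=0$ gives $\int\sigma_{xx}(\Phi_{\pm m})\,\dd z=\pm2i\zeta/k+O(\eps^2)$. Hence $|J_m|\ge\eps/C$.

Let $\chi(x)$ be a cut-off equal to $1$ near $[-L,L]$ and supported in $|x|<L+1$. The fields
\[
\psi_\pm=e_x+(1-\chi)(\Phi_{\pm m}-e_x)
\]
are solutions in $D$, with sources $f_\pm$ supported in $|x|\le L+1$. Let $D_1=D\cap\{|x|<L+2\}$. Since $\sigma(\psi_\pm)=O(\eps)$ in $D_1$, we have $|\langle f_\pm,\varphi\rangle|\le C\eps\|\varphi\|_{H^1(D_1)}$.

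Rigid motions $\varrho$ satisfy a better bound. Let $\chi_1(x)$ equal $1$ on $|x|\le L+1$ and be supported in $|x|<L+2$. Since $\sigma:\nabla\varrho=0$,
\[
\langle f_\pm,\varrho\rangle=B^D(\psi_\pm,\chi_1\varrho)-B^\Omega(\Phi_{\pm m},\chi_1\varrho)=O(\eps^2)\|\varrho\|_{L^2(D_1)},
\]
because the terms containing $\nabla\chi_1$ cancel. With Korn's inequality modulo rigid motions in $D_1$, the two bounds give
\[
|\langle f_\pm,\varphi\rangle|\le C\eps\,B^D(\varphi,\bar\varphi)^{1/2}\quad(\varphi\in H^1(D)),\qquad\langle f_+,\psi_-\rangle=O(\eps^2).
\]
Now $u_m=\psi_+-w$, where $w\in H^1(D)$ has source $f_+$. So $B^D(w,\bar w)^{1/2}\le C\eps$ and $T_m=1-\beta_m(w)$. By \eqref{eq:green},
\[
J_m\beta_m(w)=\langle f_-,w\rangle-\langle f_+,\psi_-\rangle=O(\eps^2).\qedhere
\]
\end{proof}

\section{Determination of shape defects from multi-frequency measurements}

In this section we compare two plates $D$ and $\wt D$, and mark with a tilde the objects attached to $\wt D$. We first show that one common wavefield at a negative $\zeta$ forces $D=\wt D$. We then produce such a wavefield from the data.

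\subsection{Plates with a common wavefield}

\begin{prop}\label{pr:cut}
Let $u$ and $\wt u$ be solutions in $D$ and $\wt D$ with the same source $f$, possibly zero, supported in $\{x<-L\}$. Suppose that $u=\wt u$ in a connected component $W$ of $D\cap\wt D$. Then, for every $\varphi\in H^1(D)$ with bounded support, $B^W(u,\varphi)$ equals $\langle f,\varphi\rangle$ if $W$ contains the left end, and $0$ otherwise.
\end{prop}

\begin{proof}
Each end is either contained in $W$ or disjoint from it. So the identity holds when $\varphi$ is supported in $\{|x|>L\}$, and we may assume that $\varphi$ vanishes near $\supp f$. Since $D$ is Lipschitz and points have zero capacity, we may also assume by density that $\varphi\in C_c^\infty(\R^2)$ and that it vanishes near the singular points of $\partial D$ and $\partial\wt D$.

Let $d$ be the distance to $\partial D$ and $\eta=\min(d/\eps,1)$. Define $\wt\eta$ in the same way. Since $\partial W\subset\partial D\cup\partial\wt D$, the field $\eta\wt\eta\varphi$ belongs to $H_0^1(W)$. Using it as a test function gives
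\[
\int_W\eta\wt\eta\,\big(\sigma(u):\nabla\varphi-\zeta u\cdot\varphi\big)=-\int_W\wt\eta\,\varphi\cdot\sigma(u)\nabla\eta-\int_W\eta\,\varphi\cdot\sigma(\wt u)\nabla\wt\eta .
\]
Near $\partial D\cap\supp\varphi$, the function $d$ is $C^2$ in $\overline D$, and $u$ is $H^2$ by elliptic regularity. There $\sigma(u)\nabla d$ is an $H^1$ field with zero trace. By Poincar\'e's inequality in the normal direction, the first integral on the right is bounded by a constant times the $L^1$ norm of $\nabla(\sigma(u)\nabla d)$ on a boundary layer of width $\eps$. It tends to $0$ with $\eps$, and so does the second one. The left-hand side tends to $B^W(u,\varphi)$.
\end{proof}

\begin{coro}\label{co:schiffer}
Let $\zeta<0$, and let $u$, $\wt u$ be solutions with a common source $f$ as above. Suppose that $u=\wt u$ for $x\ll0$, and that $u$ does not vanish identically to the right of $\supp f$. Let $W$ be the component of $D\cap\wt D$ containing the left end. If $W$ contains the right end, or if $u$ and $\wt u$ are $H^1$ in the right end, then $D=\wt D$.
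\end{coro}

\begin{proof}
The difference $u-\wt u$ is analytic in $W$, so it vanishes there. By Proposition \ref{pr:cut}, $B^{D\setminus W}(u,\varphi)=0$ for all test functions. Under either assumption $u$ has finite energy in $D\setminus W$. Taking cut-offs of $\bar u$ for $\varphi$, we get
\[
\int_{D\setminus W}\sigma(u):\nabla\bar u+|\zeta||u|^2=0 .
\]
So $u=0$ almost everywhere in $D\setminus W$. The part of $D$ to the right of $\supp f$ is connected, and $u$ is analytic and not identically zero there. Hence $D\setminus W$ has measure zero. The field $\wt u$ is also nonzero to the right of $\supp f$, since it equals $u$ in the left end. So $\wt D\setminus W$ has measure zero too. Two Lipschitz open sets that agree almost everywhere are equal.
\end{proof}

\subsection{Uniqueness from reflection coefficients}

Let $D^*$ be the image of $D$ under $z\mapsto-z$. If $u=(u_1,u_2)$ is a solution in $D$, then $u^*(x,z)=(u_1,-u_2)(x,-z)$ is a solution in $D^*$. It has the same symmetric amplitudes as $u$, and the opposite antisymmetric amplitudes. By Proposition \ref{pr:zero}, $u=u^*$ in an end if all the antisymmetric amplitudes of $u$ vanish there.

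In the next two theorems, $I$ is any nonempty open interval of positive frequencies. The letters $m$ and $l$ denote a symmetric and an antisymmetric right-going mode depending continuously on $\omega\in I$, for instance $S_0$ and $A_0$. Equalities on $I$ are required only where both sides are defined.

\begin{theorem}\label{th:main}
Let $D$ and $\wt D$ be two plates.

(i) The coefficient $R_{lm}$ vanishes on $I$ if and only if $D=D^*$.

(ii) Assume that $D\ne D^*$. If $R_{mm}=\wt R_{mm}$ and $R_{lm}=\wt R_{lm}$ on $I$, then $D=\wt D$.

(iii) Let $n\neq m$ be a second symmetric right-going mode. If $R_{mm}=\wt R_{mm}$, $R_{lm}=\wt R_{lm}$ and $R_{nm}=\wt R_{nm}$ on $I$, then $D=\wt D$, with no assumption on $D$.
\end{theorem}

\begin{proof}
\emph{Step 1. Proof of (i) and (iii).} Fix a noncritical $\zeta<0$ and a symmetric $m\in\Sigma_0$. The fields $u_m$ and $\wt u_m$ are nonzero and decay in the right end.

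Under the assumptions of (iii), continuation gives $R_{jm}=\wt R_{jm}$ for every $j\in\Sigma_0$. By Proposition \ref{pr:zero}, $u_m=\wt u_m$ in the left end. Corollary \ref{co:schiffer} gives $D=\wt D$.

If $R_{lm}=0$ on $I$, continuation shows that all the antisymmetric left amplitudes of $u_m$ vanish. So $u_m=u_m^*$ in the left end, and Corollary \ref{co:schiffer} gives $D=D^*$. Conversely, if $D=D^*$, then $u_m=u_m^*$ by uniqueness, and $R_{lm}=0$.

\emph{Step 2. Reversal of one mode.} We turn to (ii). From now on $m$ and $n$ denote arbitrary symmetric modes, and $l$ an arbitrary antisymmetric mode. By continuation,
\begin{equation}\label{eq:data}
R_{mm}^\Sigma=\wt R_{mm}^\Sigma,\qquad R_{lm}^\Sigma=\wt R_{lm}^\Sigma\qquad\text{for all }(\zeta,\Sigma)\in X\text{ and }m,l\in\Sigma .
\end{equation}
The coefficients $R_{nm}$ with $n\ne m$ are still missing. We will find them by comparing $\Sigma$ with $\Sigma^m$.

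Call $\zeta<0$ \emph{good} if it is not critical and the conclusions of Propositions \ref{pr:wp} and \ref{pr:T} hold for both plates and for every $\Sigma$. All but countably many $\zeta<0$ are good. For a good $\zeta$ and $m\in\Sigma$, let $\cU_m^\Sigma$ be the space of solutions $w$ in $D$ such that
\[
\alpha_j(w)=\beta_{-j}(w)=0\qquad\text{for all }j\in\Sigma\setminus\{m\}.
\]
By uniqueness for $\Sigma$, such a solution is determined by $\alpha_m(w)$ and $\beta_{-m}(w)$. So $\dim\cU_m^\Sigma\le2$. This space contains the nonzero fields $u_m^\Sigma$ and $u_{-m}^{\Sigma^m}$. They form a basis, because $\beta_m$ equals $T_m^\Sigma\neq0$ on the first and $0$ on the second. Their reflected antisymmetric amplitudes are the two sequences
\begin{equation}\label{eq:seq}
\big(R_{lm}^\Sigma\big)_{l\in\Sigma},\qquad\big(R_{l,-m}^{\Sigma^m}\big)_{l\in\Sigma}.
\end{equation}

\emph{Step 3. For $\Sigma=\Sigma_0$, some good $\zeta$ and some $m$, the sequences \eqref{eq:seq} are linearly independent.} Suppose not. Then all their $2\times2$ minors vanish identically. By continuation, the sequences are dependent for every good $\zeta$, every $\Sigma$ and every $m$. Fix a good $\zeta$ and $m\in\Sigma_0$. For each $\Sigma$ containing $m$, we obtain a nonzero $w^\Sigma\in\cU_m^\Sigma$ whose antisymmetric left amplitudes all vanish.

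Let $W$ be the component of $D\cap D^*$ containing the left end. We have $w^\Sigma=(w^\Sigma)^*$ in $W$. Since $D\ne D^*$, Corollary \ref{co:schiffer} shows that $W$ does not contain the right end. By Proposition \ref{pr:cut}, $B^W(w^\Sigma,\varphi)=0$ for all test functions.

Write $w=w^{\Sigma_0}$ and fix $l\in\Sigma_0$. Some nontrivial linear combination $v$ of $w$ and $w^{\Sigma_0^l}$ satisfies $\alpha_m(v)=0$. Then $\alpha_j(v)=0$ for all $j\in\Sigma_0$, so $v$ decays on the left and has finite energy in $W$. Testing with cut-offs of $\bar v$ gives $v=0$ in $W$, and hence in $D$. So $w$ and $w^{\Sigma_0^l}$ are proportional. By definition, $\beta_{-l}$ vanishes on the first and $\beta_l$ on the second. Since $l$ is arbitrary, all the antisymmetric right amplitudes of $w$ vanish.

It follows that $w=w^*$ also in the component $W'$ of $D\cap D^*$ containing the right end. Applying Proposition \ref{pr:cut} to $W$ and to $W'$, we get $B^V(w,\bar w)=0$ on the bounded set $V=D\setminus(W\cup W')$. Since $w$ is analytic and nonzero, $V$ has measure zero. Thus $D\subset D^*$ up to a null set, and by reflection $D=D^*$. This is a contradiction.

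\emph{Step 4. Conclusion.} Take $\zeta$ and $m$ as in Step 3, with $\Sigma=\Sigma_0$, and let $n\in\Sigma\setminus\{m\}$ be symmetric. The field $u_n^\Sigma-u_n^{\Sigma^m}$ belongs to $\cU_m^\Sigma$, so
\begin{equation}\label{eq:comb}
u_n^\Sigma-u_n^{\Sigma^m}=c_1\,u_m^\Sigma+c_2\,u_{-m}^{\Sigma^m}
\end{equation}
for some numbers $c_1,c_2$. Applying $\alpha_{-l}$ gives
\[
R_{ln}^\Sigma-R_{ln}^{\Sigma^m}=c_1R_{lm}^\Sigma+c_2R_{l,-m}^{\Sigma^m}\qquad\text{for all }l\in\Sigma .
\]
By Step 3, these equations determine $c_1$ and $c_2$. By \eqref{eq:data}, they are the same for $\wt D$, so $\wt c_1=c_1$ and $\wt c_2=c_2$. Applying $\alpha_{-m}$ to \eqref{eq:comb} and to its analogue in $\wt D$, and using \eqref{eq:data} again, we find
\[
R_{mn}=c_1R_{mm}+c_2=\wt R_{mn}.
\]
By \eqref{eq:recip}, $R_{nm}=\wt R_{nm}$. So $u_m$ and $\wt u_m$ have the same left amplitudes, and $D=\wt D$ as in Step 1.
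\end{proof}

\begin{rem}
The plates of \cite{BNS} have the form $\{-1+2g_2(x)<z<1+2g_1(x)\}$, with $g_1,g_2\in C_c^2(\R)$. Part (ii) applies to them, whatever the size of $g_1$ and $g_2$, unless $g_1+g_2\equiv0$. In particular it covers every defect on one face. The band $I$ may lie below the first cut-off frequency.
\end{rem}

\subsection{Uniqueness from one transducer}

If the incident mode is replaced by a fixed transducer, the two fundamental modes suffice for every plate.

\begin{theorem}\label{th:source}
Let $f\neq0$ be a source supported in $\{x<-L\}$ and independent of the frequency. Let $w$ and $\wt w$ be the $\Sigma_0$-outgoing solutions that it generates in two plates $D$ and $\wt D$. If $\alpha_{-m}(w)=\alpha_{-m}(\wt w)$ and $\alpha_{-l}(w)=\alpha_{-l}(\wt w)$ on $I$, then $D=\wt D$.
\end{theorem}

\begin{proof}
By continuation, $w$ and $\wt w$ have the same left amplitudes at every noncritical $\zeta<0$. By Proposition \ref{pr:zero}, they agree for $x\ll0$. Corollary \ref{co:schiffer} then gives $D=\wt D$, unless $w$ vanishes to the right of $\supp f$ for all these $\zeta$.

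In that case $w$ is also an outgoing solution in $\Omega$, with no right amplitudes. By \eqref{eq:green}, $\langle f,\Phi_{-j}\rangle=0$ for all $j\in\Sigma_0$. By continuation, $f$ annihilates every Lamb wave at every noncritical $\zeta$. For real $k$ outside a countable set, all the eigenvalues $\zeta$ of the self-adjoint problem in $z$ are noncritical, and its eigenfunctions span a dense subspace of $H^1(-1,1)^2$. So the Fourier transform of $f$ in $x$ vanishes almost everywhere, which contradicts $f\ne0$.
\end{proof}

By \eqref{eq:green}, $\alpha_{-j}(w)$ is a known nonzero multiple of $\langle f,u_j\rangle$. Theorem \ref{th:source} therefore also says that one scalar sensor, placed at any distance from the defect, determines it when $S_0$ and $A_0$ are sent in turn.

We end with the limits of these results. We do not know whether the coefficient $S_0\to S_0$ alone determines a plate with $D=D^*$. The proofs use analytic continuation and give no stability estimate, so they complement the reconstruction of \cite{BNS} without replacing it. Finally, they are two dimensional: in a three dimensional plate, the shear horizontal modes form separate components of the dispersion set, which the monodromy of Lamb modes does not reach.

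\end{document}
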